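\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\capa}{\operatorname{cap}}

\title{Critical behavior of the Brownian frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Brownian frog model, particles sleep at the points of a Poisson process in $\R^d$, and an entire continuum percolation cluster wakes when a diffusing particle comes within $r$ of one of its members. Growth is known to be linear when $r$ is below the percolation threshold $r_d$. For every $d\ge2$ we prove that the speed diverges as $r\uparrow r_d$, and that at $r=r_d$ the number of active particles grows at least doubly exponentially. When clusters consist of overlapping balls of radius $r$, the speed equals the correlation length to the power $1+o(1)$. In that case the doubly exponential rate is exact in the plane, while in high dimensions the critical process explodes. When clusters link points at distance at most $r$, the critical process explodes in every dimension $d\ge 2$.
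\end{abstract}

\section{Introduction}

The \emph{Brownian frog model} has an active frog at the origin and a sleeping frog at each point of a Poisson process in $\R^d$. Active frogs follow independent Brownian motions. A sleeping frog wakes when an active one comes within distance $r$, and the rest of its continuum percolation cluster wakes with it. Beckman, Dinan, Durrett, Huo and Junge \cite{BDDHJ} introduced the model. They proved that, for $r$ below the percolation threshold $r_d$, the activated sites at time $t$ asymptotically fill a ball of radius $\gamma_rt$. They asked whether $\gamma_r\to\infty$ as $r\uparrow r_d$ for every $d\ge2$, and how the process spreads when $r=r_d$. This article answers the first question. It also answers the second, apart from one range of dimensions in which we obtain only a lower bound.

Two rules for forming clusters appear in \cite{BDDHJ}. In the picture of frogs on lily pads of radius $r$, two frogs are linked when their pads overlap, that is, when they are within distance $2r$. In the formal definition they are linked when they are within distance $r$. We treat both, because at criticality they behave differently. Under the second rule an arbitrarily small move may reach a new cluster. Under the first a frog has to travel at least $r$, and the quickest of $N$ frogs needs time of order $1/\log N$ to do so.

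Shape theorems for the frog model on $\mathbb Z^d$ go back to \cite{AMP,RS}. The closest work on the critical case is by Junge \cite{Junge}, who studied a lattice analogue with frogs linked by critical bond percolation. He proved explosion on $\mathbb Z^2$ with four frogs per site and on trees. In general dimension he showed that the maximal displacement is superlinear. Procaccia, Wang and Zhang \cite{PWZ} recently proved critical explosion for a related aggregation model on $\mathbb Z^2$. For the Brownian model, an early version of \cite{BDDHJ} stated a lower bound $t^{2-\ep}$ in the plane, and the published version lists the critical case as open.

These problems are relatives of critical first passage percolation. On $\mathbb Z^2$, Chayes, Chayes and Durrett \cite{CCD} found logarithmic passage times for Bernoulli weights. Damron, Lam and Wang \cite{DLW}, following Zhang \cite{Zhang}, proved that infinity is reached in finite time exactly when $\sum_kF^{-1}(p_c+2^{-k})<\infty$, where $F$ is the distribution function of the weights. The corresponding criterion on trees is weaker \cite{Bramson,Junge}. Together they suggest the dependence on dimension that we find below. The planar proofs use circuits. For Bernoulli weights in $d\ge3$, L.~Chayes \cite{Chayes} bounded the passage time to distance $n$ by $n^{o(1)}$. Our lower bounds on growth come from a martingale argument that works in all dimensions.

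\subsection*{Formal description and theorem statements}

Fix $d\ge2$ and $\kappa\in\{1,2\}$, and set $\rho=\kappa r$. Thus $\kappa=2$ is the rule of overlapping pads. Let $\PP$ be a unit intensity Poisson process on $\R^d$. Points at distance at most $\rho$ are \emph{adjacent}, and \emph{clusters} are the components of the resulting graph. Let $r_d$ be the critical value of $r$ for the existence of an infinite cluster, and let $\rho_c=\kappa r_d$. We write $\B(A,a)$ for the closed $a$-neighborhood of a point or set $A$, $|A|$ for volume, and $\#A$ for cardinality.

Attach independent Brownian motions $B^x$, with $B^x_0=x$, to the points $x\in\PP\cup\{0\}$. For $y\in\PP$ put $t(x,y)=0$ if $x\in\PP$ is adjacent to $y$, and otherwise put $t(x,y)=\inf\{t:\|B^x_t-y\|\le r\}$. Define
\[
T(x,y)=\inf\Bigl\{\sum_{i<k}t(x_i,x_{i+1}):k\ge 0,\ x_0=x,\ x_k=y,\ x_1,\dots,x_k\in\PP\Bigr\},
\]
and let
\[
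\xi_t=\{y\in\PP:T(0,y)\le t\},\qquad M_t=\sup\{\|y\|:y\in\xi_t\}.
\]
The function $T$ obeys the triangle inequality and is nonincreasing in $r$. The process \emph{explodes} if $\#\xi_t=\infty$ for some finite $t$. In \cite{BDDHJ} the process $\PP$ has no points in $\B(0,r)$. This amounts to conditioning on an event of positive probability, so our almost sure statements hold in that setting too.

\begin{theorem}\label{thm:crit}
Let $r=r_d$. There are constants $c,C>0$, depending on $d$ and $\kappa$, and an absolute constant $d_0$ such that the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item For every $m$, we have $\B(0,t^m)\cap\PP\subseteq\xi_t$ for all large $t$.
\item $\#\xi_t\ge\exp(e^{ct})$ for all large $t$.
\item If $\kappa=1$, or if $\kappa=2$ and $d\ge d_0$, then the process explodes.
\item If $\kappa=2$ and $d=2$, then $\xi_t\subseteq\B(0,\exp(e^{Ct}))$ for all large $t$. In particular, the process does not explode.
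\end{enumerate}
\end{theorem}

Our second theorem concerns the speed $\gamma_r=\lim M_t/t$ in the shape theorem of \cite{BDDHJ}. Let $q(r,n)$ be the probability that some cluster meets both $\B(0,n)$ and the complement of $\B(0,3n)$. Put $n_0=\lceil2\rho_c\rceil+1$ and fix a sufficiently small $q_0=q_0(d)>0$. The finite-size \emph{correlation length} is
\[
L(r)=\min\{n\in\mathbb N:n\ge n_0,\ q(r,n)\le q_0\}.
\]

\begin{theorem}\label{thm:speed}
For all $d\ge2$ and both values of $\kappa$, as $r\uparrow r_d$,
\[
\gamma_r\ge L(r)^{1-o(1)}\ge(r_d-r)^{-1/d+o(1)}\to\infty .
\]
If $\kappa=2$, then also $\gamma_r\le CL(r)\log L(r)$ for $r$ near $r_d$, so that $\gamma_r=L(r)^{1+o(1)}$.
\end{theorem}

We do not decide whether the critical process explodes when $\kappa=2$ and $3\le d<d_0$. To rule out explosion one would have to rule out an infinite critical cluster as well. Proposition \ref{prop:upper} shows that (iv) holds in any dimension in which $q(r_d,n)$ stays away from $1$. Bounds of this kind are expected below six dimensions (see \cite{BCKS}), but we can only use them in the plane.

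\subsection*{Outline of Theorems \ref{thm:crit} and \ref{thm:speed}}

Both theorems follow from three propositions. Constants $c,C$ may change from line to line, and are uniform in $r\in[r_d/2,r_d]$. The first proposition contains the upper bounds.

\begin{proposition}\label{prop:upper}
Let $\kappa=2$.
\begin{enumerate}[label=(\alph*)]
\item If $r=r_d$ and $\limsup_nq(r_d,n)<1$, then almost surely $M_t\le\exp(e^{Ct})$ for all large $t$.
\item If $r<r_d$ is close to $r_d$, then almost surely $\limsup_tM_t/t\le CL(r)\log L(r)$.
\end{enumerate}
\end{proposition}

An annulus of size $n$ that no cluster crosses delays the process by order $1/\log n$. We add up these delays, as in \cite{CCD,DLW}.

The second proposition says that passage times are subpolynomial up to the correlation length. Write $\hat x$ for the point of $\PP$ nearest to $x\in\R^d$, with ties broken lexicographically.

\begin{proposition}\label{prop:passage}
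For all $\ep>0$ and $p\ge1$ there is $C$ such that, for $r\in[r_d/2,r_d]$ and integers $n_0\le n<L(r)$,
\[
\E\Bigl[\sup_{x,y\in\B(0,n)}T(\hat x,\hat y)^p\Bigr]\le Cn^{\ep p}.
\]
\end{proposition}

To prove it we enlarge a set by alternately taking one short hop and absorbing all the clusters that are touched. With probability at least $1/2$, each round doubles the chance that the cluster of the target meets the set. This chance starts out polynomially small, so $O(\log n)$ hops suffice.

The third proposition is the main one. Let $\xi^{(n)}_t$ be the set of $y\in\PP$ such that $T(x,y)\le t$ for some $x\in\PP\cap\B(0,n+1)$.

\begin{proposition}\label{prop:growth}
Let $r=r_d$, and suppose that almost surely there is no infinite cluster. Consider any of the following cases:
\begin{enumerate}[label=(\Alph*)]
\item $s_k=K/k$, where $K$ is a large enough constant;
\item $s_k=k^{-2}$ and $\kappa=1$;
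\item $s_k=k^{-2}$, $\kappa=2$ and $d\ge d_0$.
\end{enumerate}
Put $t_k=s_1+\dots+s_k$. Then
\[
\lim_{n\to\infty}\P\bigl[\#\xi^{(n)}_{t_k}\ge1.04^k\text{ for all large }k\bigr]=1 .
\]
\end{proposition}

Here round $k$ lasts only time $s_k$, so only a small fraction $\delta$ of the frogs manage to hop. We measure the explored set by a capacity, normalized so that one point contributes at most $1$. As a cluster is explored, the capacity is a martingale with bounded jumps, and it doubles with probability at least $1/3$ before dying out. Counting the frogs that will hop adds a drift proportional to $\delta$. Once the capacity is much larger than $1/\delta$, this drift keeps it from falling back.

Several ingredients are familiar. The auxiliary low-density process is a ghost field in the spirit of \cite{AB}. Exploration martingales were used in \cite{AKN}, and restarting an exploration by sprinkling was used in \cite{GM}. A percolation capacity similar to ours is studied in high dimensions in \cite{ASS}.

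\subsection*{Organization of paper}

Section \ref{sec:deduce} lists the results that we quote and derives the theorems from the propositions. Sections \ref{sec:upper}, \ref{sec:passage} and \ref{sec:growth} prove Propositions \ref{prop:upper}, \ref{prop:passage} and \ref{prop:growth}, in that order. The appendix contains two estimates for the Brownian sausage.

\section{The critical process and the limiting speed}\label{sec:deduce}

Let $\tau(x)$ be the probability that $0$ and $x$ are in the same cluster of $\PP\cup\{0,x\}$, and let $\chi=\int\tau(x)\,dx$. We quote four facts. Some are stated in the sources with varying intensity, which is equivalent by scaling.

\begin{enumerate}[label=(F\arabic*)]
\item For every $m$ and all large $n$, with probability at least $1-n^{-m}$ we have $T(0,y)\le n^3$ for all $y\in\PP\cap[-n,n]^d$. This follows from \cite[Lemma 4.2]{BDDHJ}. Applying that lemma with radius $r_d/4$ and using monotonicity gives the bound for both values of $\kappa$, uniformly in $r\ge r_d/2$.
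\item For $r<r_d$ the size of the cluster of the origin has an exponential tail \cite[Lemma 10.2]{Penrose}, so $\chi<\infty$. Moreover, $\chi\to\infty$ as $r\uparrow r_d$ \cite[Theorem 1.3 and the remark after it]{HHLM}.
\item For $d=2$, $r=r_d$ and $n\ge 1$, the set $\B(\PP,\rho/2)$ crosses an $n\times4n$ rectangle in the short direction with probability at most $1-c$ \cite[Theorem 1.1]{ATT}.
\item There is $d_0$, which we take to be at least $24$, such that for $d\ge d_0$ the Fourier transform of $\tau$ satisfies $|\hat\tau(\zeta)|\le C(1+\|\zeta\|^{-2})$, uniformly in $r\in[r_d/2,r_d)$ \cite[Theorem 1.2]{HHLM}.
\end{enumerate}

We also use the strong Markov property of the Poisson process. If bounded regions are revealed in turn, each determined by what has already been seen, then the points outside them still form a Poisson process with independent marks.

\begin{lemma}\label{lem:L}
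We have $L(r_d)=\infty$, and $c(r_d-r)^{-1/d}\le L(r)<\infty$ for $r\in[r_d/2,r_d)$.
\end{lemma}

\begin{proof}
Let $n\ge n_0$ and $r,r'\le2r_d$. The event defining $q(r,n)$ depends only on the graph in $\B(0,4n)$. The graphs there for $r$ and $r'$ differ with probability at most $Cn^d|r-r'|$, so
\begin{equation}\label{eq:lip}
|q(r,n)-q(r',n)|\le Cn^d|r-r'|.
\end{equation}
Tile $\R^d$ by cubes of diameter $n$. Call a cube open if the crossing event, translated to its center, occurs. An infinite cluster produces an infinite path of open cubes. Both the step size of this path and the range of dependence of the cubes are bounded in terms of $d$. By a Peierls argument there is $q_1(d)>0$ such that $q(r,n)<q_1$ rules out an infinite cluster.

If $q(r_d,n)<q_1$, then by \eqref{eq:lip} the same holds for some $r>r_d$, which is impossible. Take $q_0\le q_1/2$. Then $L(r_d)=\infty$, and \eqref{eq:lip} with $n=L(r)$ gives $CL(r)^d(r_d-r)\ge q_0$. Finiteness of $L(r)$ follows from (F2).
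\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Since $L(r_d)=\infty$, Proposition \ref{prop:passage} applies to all large $n$. By Markov's inequality and the Borel--Cantelli lemma, $\sup_{y\in\B(0,n)}T(\hat0,\hat y)\le n^{2\ep}$ for all large $n$. As $T(0,\hat0)<\infty$ by (F1), this proves (i).

If there is an infinite cluster, then (F1) shows that it wakes at a finite time, and (ii) and (iii) hold. Otherwise let $T_n=\max\{T(0,x):x\in\PP\cap\B(0,n+1)\}$. This is finite by (F1), and $\xi_{T_n+t}\supseteq\xi_t^{(n)}$. By Proposition \ref{prop:growth}, almost surely there is an $n$ with $\#\xi_{T_n+t_k}\ge1.04^k$ for all large $k$. In case (A) we have $t_k\le K(1+\log k)$, which gives (ii) with $c=1/(2K)$. In cases (B) and (C) we have $t_k\le2$, so $\#\xi_{T_n+2}=\infty$. This is (iii).

For (iv), a cluster that meets $\B(0,n)$ and leaves $\B(0,3n)$ crosses, in the short direction, one of the four $n\times4n$ rectangles covering $[-2n,2n]^2\setminus(-n,n)^2$. By (F3) and the FKG inequality, $q(r_d,n)\le1-c^4$. Now apply Proposition \ref{prop:upper}(a).
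\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Let $n=L(r)-1$, and let $x_i$ be the point of $\PP$ nearest to $ine_1$. We have
\[
T(0,x_k)\le T(0,x_0)+\sum_{i<k}T(x_i,x_{i+1}).
\]
The summands form a stationary ergodic sequence, with mean at most $Cn^\ep$ by Proposition \ref{prop:passage}. Also $\|x_k\|/k\to n$. Hence $\liminf M_t/t\ge n^{1-\ep}/C$ almost surely. Since $\ep$ is arbitrary, Lemma \ref{lem:L} gives the lower bounds. The upper bound is Proposition \ref{prop:upper}(b).
\end{proof}

\section{Confinement to a ball}\label{sec:upper}

In this section $\kappa=2$. Call a step $x\to y$ of a chain \emph{long} if $\|x-y\|>2r$. To make a long step, the frog at $x$ has to move a distance of at least $\|x-y\|/2>r$. We use the standard bound
\begin{equation}\label{eq:gauss}
\P\Bigl[\sup_{u\le s}\|B^0_u\|\ge a\Bigr]\le Ce^{-ca^2/s}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper}(a)]
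Let $n_j=4^j$, and let $S_j$ be the infimum of the costs of chains from $0$ to the complement of $\B(0,3n_j)$. Let $\mathcal B_j$ be the event that no cluster meets both $\B(0,n_j)$ and that complement. It depends only on the points in $\B(0,3n_j+\rho)\setminus\B(0,n_j-\rho)$. So, for large $j$, these events are independent and have probability at least $c$.

Take $a\in(0,1)$ small. By \eqref{eq:gauss} and the Borel--Cantelli lemma, almost surely the following holds for all $j$ beyond some $j_0$. No frog in $\B(0,3n_j)$ moves distance $r$ within time $a/j$, or distance $n_{j-1}/2$ within time $j$.

Consider a chain that leaves $\B(0,3n_j)$, and let $x$ be its first point outside $\B(0,3n_{j-1})$. If $x\notin\B(0,n_j)$, then the step into $x$ has length at least $n_{j-1}$ and costs at least $j$. If $x\in\B(0,n_j)$ and $\mathcal B_j$ occurs, then after $x$ some frog in $\B(0,3n_j)$ makes a long step. Therefore
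\[
S_j\ge\min\bigl\{j,\ S_{j-1}+(a/j)\mathbf 1_{\mathcal B_j}\bigr\}\qquad(j>j_0).
\]
By induction, $S_j\ge a\sum_{j_0<i\le j}\mathbf 1_{\mathcal B_i}/i$. The series $\sum_i(\mathbf 1_{\mathcal B_i}-\P[\mathcal B_i])/i$ converges almost surely, so $S_j\ge c\log j$ for large $j$. Since $M_t\le3\cdot4^j$ whenever $t<S_j$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}(b)]
Write $L=L(r)$ and $s=a/\log L$, with $a$ small. Tile $\R^d$ by cubes $b$ of diameter $L$, with centers $z_b$. Let $J_b$ be the largest $j\ge1$ such that some frog of $\PP\cap\B(z_b,3L)$ moves distance $jL/2$ within time $js$, and let $J_b=0$ if there is none. Call $b$ \emph{bad} if at least one of the following holds:
\begin{itemize}
\item $J_b>0$;
\item some frog of $\PP\cap\B(z_b,3L)$ moves distance $r$ within time $s$;
\item some cluster meets both $\B(z_b,L)$ and the complement of $\B(z_b,3L)$.
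\end{itemize}
Put $Y_b=(4+J_b)\ind{b\text{ is bad}}$. By \eqref{eq:gauss}, the second event has probability $o(1)$ as $L\to\infty$ if $a$ is small, and $\P[J_b\ge j]\le CL^de^{-cjL^2/s}$. Hence, for each fixed $\beta$,
\begin{equation}\label{eq:Y}
\E e^{\beta Y_b}\le1+q_0e^{4\beta}+o(1).
\end{equation}

A \emph{route of weight $\ell$} is a finite sequence of distinct cubes $b_i$ and integers $D_i\ge4$ such that $0\in b_0$, $\sum D_i=\ell$, and $\|z_{b_{i+1}}-z_{b_i}\|\le(D_i+1)L$. There are at most $A^\ell$ such routes, where $A=A(d)$. The $Y_b$ split into $m_0(d)$ classes, each consisting of independent variables. Choose $\beta$ so that $2Ae^{-\beta/(2m_0)}<1$. Then choose $q_0$ small, and $L$ large, so that \eqref{eq:Y} is at most $2$. For each route, H\"older's inequality gives
\[
\P\Bigl[\sum Y_{b_i}\ge\ell/2\Bigr]\le2^\ell e^{-\beta\ell/(2m_0)}.
\]
By the Borel--Cantelli lemma, almost surely every route satisfies $\sum Y_{b_i}\le\ell/2+O(1)$, with a random constant. Now add the initial frog to $\PP$ in the definition of the $Y_b$. This changes finitely many of them by finite amounts, so the bound persists.

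Take a chain from $0$ to $y$, and let $b_0$ contain $0$. Given $b_i$, follow the chain from its last visit to $b_i$ until it first leaves $\B(z_{b_i},3L)$. If it never leaves, stop. Otherwise let $x$ be the exit point, let $b_{i+1}$ be the cube containing $x$, and put $D_i=\lceil\|x-z_{b_i}\|/L\rceil$. The completed segments are disjoint. They define a route whose weight satisfies $\|y\|\le(2\ell+4)L$.

The last step of segment $i$ has length at least $(D_i-4)L$. If $b_i$ is not bad, then the segment contains a long step, and it costs at least $s\max\{1,D_i-4\}\ge sD_i/5$. If $b_i$ is bad and $D_i>Y_{b_i}$, then $D_i-4>J_{b_i}$, and the last step costs at least $s(D_i-4)$. In every case the segment costs at least $s(D_i-Y_{b_i})/5$. Summing gives $T(0,y)\ge s\|y\|/(20L)-O(1)$ for all $y$. Hence $\limsup M_t/t\le20L/s$.
\end{proof}

\section{Passage times and filling a ball}\label{sec:passage}

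We first bound a passage time by the logarithm of a connection probability, times the cost of the slowest short hop. For a closed ball $D$ and $z,w\in D$, let $\tau_D(z,w)$ be the probability that $z$ and $w$ are connected in $(\PP\cap D)\cup\{z,w\}$. Put
\[
W_D=\sup\{T(\hat u,\hat v):u,v\in D,\ \|u-v\|\le\rho\}.
\]

\begin{lemma}\label{lem:hops}
We have $T(\hat z,\hat w)\le2NW_D$, where $N$ is stochastically dominated by a sum of $\lceil\log_2(1/\tau_D(z,w))\rceil+1$ independent geometric variables with mean $2$.
\end{lemma}

\begin{proof}
In this proof, $\PP$ and all neighborhoods are restricted to $D$. For closed $U\subseteq D$, let $V_U$ be the $\rho$-neighborhood of the cluster of $w$ in $\{w\}\cup(\PP\setminus U)$. We claim that
\begin{equation}\label{eq:first}
V_U\cap U\ne\varnothing\iff V_\varnothing\cap U\ne\varnothing .
\end{equation}
Indeed, if the full cluster of $w$ has no Poisson point in $U$, then $V_U=V_\varnothing$. If it has one, then the first such point on a path from $w$ belongs to $V_U$. Let $\capa(U)$ be the probability of the event \eqref{eq:first}. It is increasing in $U$, equals $1$ if $w\in U$, and satisfies $\capa(\{z\})=\tau_D(z,w)$. The left side of \eqref{eq:first} depends only on $\PP\setminus U$.

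Start with $U^0=\{z\}$. Given $U^k$, put
\[
U_0=U^k,\qquad U_1=\B(U_0,\rho),\qquad U_{j+1}=U_j\cup\B\bigl(\PP\cap(U_j\setminus U_0),\rho\bigr),
\]
and let $U^{k+1}$ be the set at which this sequence stabilizes. Let $N=\min\{k:w\in U^k\}$. Every point of $U^{k+1}$ is reached from $U^k$ by a hop of length at most $\rho$, followed possibly by a path in a cluster and one more such hop. So $T(\hat z,\hat w)\le2NW_D$.

Condition on the first $k$ rounds. Let $h=\capa(U_0)$, and let $\mathcal A$ be the event \eqref{eq:first} for $U=U_0$. It has conditional probability $h$, and it implies $w\in U^{k+1}$. So if $h\ge1/2$, then $N\le k+1$ with probability at least $1/2$.

Suppose $h<1/2$, and let $\sigma$ be the first $j\ge0$ with $\capa(U_{j+1})\ge2h$. Since $U_{j+1}$ is determined once $U_j$ has been revealed, $\sigma$ is a stopping time. On $\mathcal A$ we have $\sigma<\infty$, and \eqref{eq:first} holds for $U=U_\sigma$. Given what has been revealed at time $\sigma$, the latter event has probability $\capa(U_\sigma)<2h$. Thus $h\le2h\,\P[\sigma<\infty]$. In other words, $\capa(U^{k+1})\ge2\capa(U^k)$ with conditional probability at least $1/2$. Since $\capa(U^k)$ never decreases, the lemma follows.
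\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:passage}]
Let $W=\sup\{T(\hat u,\hat v):u,v\in\B(0,\rho_c+1)\}$. For large $j$, all these nearest points lie in $\B(0,j/2)$, except with probability at most $e^{-cj^d}$. By the Mecke formula and (F1), $\P[W>j^3]\le e^{-cj^d}+Cj^{d-m}$ for every $m$ and all large $j$. So all moments of $W$ are bounded uniformly in $r$. If $D$ has radius at most $6n$, then $W_D$ is at most the maximum of $Cn^d$ translates of $W$. Using a high moment of $W$, we get
\begin{equation}\label{eq:W}
\|W_D\|_p\le C_{p,\ep}\,n^{\ep}\qquad\text{for all }p\ge1,\ \ep>0.
\end{equation}

Since $n<L(r)$, with probability at least $q_0$ some path in $\PP\cap\B(0,4n)$ starts in $\B(0,n)$ and ends outside $\B(0,3n)$. Cover $\B(0,4n)$ by $Cn^d$ cubes of diameter $r_d/2$. For some pair of cubes, with centers $z$ and $w$, such a path runs from the first to the second with probability at least $cn^{-2d}$. Then $\ell=\|z-w\|$ lies in $[n,6n]$, and
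\[
\tau_{\B(z,6n)}(z,w)\ge cn^{-2d}.
\]
By Euclidean invariance this holds for every pair $z,w$ at distance $\ell$. Lemma \ref{lem:hops}, \eqref{eq:W} and the Cauchy--Schwarz inequality give $\|T(\hat z,\hat w)\|_p\le Cn^{\ep}\log n$ for every such pair.

Because $d\ge2$, any $x,y\in\B(0,n)$ are both at distance $\ell$ from some third point. So the same bound holds for $T(\hat x,\hat y)$. Finally, take a $\rho$-net of $\B(0,n)$ with $Cn^d$ points. The supremum in the proposition is at most $2W_{\B(0,n)}$ plus the maximum over pairs in the net. It therefore has $L^p$ norm at most $Cn^{2d/p+\ep}\log n$. As $p$ may be increased and $\ep$ decreased, this proves the proposition.
\end{proof}

\section{Growth of the capacity}\label{sec:growth}

We build a subprocess in rounds. Each round first explores all clusters that meet a newly reached region, which takes no time. Then a few fast frogs push the boundary of the explored set slightly outward, and so reach the region for the next round. We work with $r$ just below $r_d$, where every exploration ends, and prove bounds that are uniform in $r$. Monotonicity then transfers them to $r_d$.

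\subsection{Formal description and properties}

Fix $R\ge\rho_c+1$. By (F2) we may choose $r\in[r_d/2,r_d)$ with $\chi\ge2|\B(0,2R)|$. No constant below depends on $R$ or $r$. Let $\PP'$ be an independent copy of $\PP$, with law $\P'$ and expectation $\E'$. On pairs $(w,\PP')$ define the $\sigma$-finite measure
\[
\mu=\chi^{-1}\ind{\|w\|>2R}\,dw\otimes\P'.
\]
For a Borel set $U\subseteq\B(0,2R)$, let $\CC_U$ be the cluster of $w$ in $\{w\}\cup(\PP'\setminus U)$, and let $V_U=\B(\CC_U,\rho)$. For every $z$,
\begin{equation}\label{eq:one}
\mu[z\in V_U]\le\chi^{-1}\int\tau(z-w)\,dw=1 .
\end{equation}
For disjoint $U,F\subseteq\B(0,2R)$ and $\delta\in[0,1]$, define
\[
h(U,F)=\mu[\CC_U\cap F\ne\varnothing],\qquad
\Psi_\delta(U)=\int\bigl(1-e^{-\delta|U\cap V_U|}\bigr)\,d\mu .
\]
We call $h(U,F)$ the \emph{capacity} of $F$ when $U$ has been used up. The quantity $\Psi_\delta(U)$ is the capacity that $U$ would have if it were refilled at intensity $\delta$.

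The cluster $\CC_U$ avoids $F$ exactly when $\PP'$ has no point in $F\cap V_{U\cup F}$, and in that case $V_U=V_{U\cup F}$. Since $V_{U\cup F}$ is independent of $\PP'\cap F$, for each $w$ and each measurable $f\ge0$ we have
\begin{equation}\label{eq:markov}
\E'\bigl[f(V_U)\ind{\CC_U\cap F=\varnothing}\bigr]=\E'\bigl[f(V_{U\cup F})e^{-|F\cap V_{U\cup F}|}\bigr].
\end{equation}
Taking $f=1$ and using \eqref{eq:one} gives
\begin{equation}\label{eq:h}
h(U,F)=\int\bigl(1-e^{-|F\cap V_{U\cup F}|}\bigr)\,d\mu\le|F| .
\end{equation}
In particular $\Psi_1(U)=h(\varnothing,U)$. By concavity, $\Psi_\delta\ge\delta\Psi_1$.

The next lemma shows that a large ball has large capacity. Let $\pi(n)$ be the probability, at $r=r_d$, that the cluster of $0$ in $\PP\cup\{0\}$ leaves $\B(0,n)$.

\begin{lemma}\label{lem:seed}
If $2\rho_c<n\le R$, then $h(\varnothing,\B(0,n))\ge1/(2\pi(n-2\rho_c))$.
\end{lemma}

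\begin{proof}
Let $D=\B(0,n-\rho)$, and suppose that a path joins $0$ to $w$. Its initial part leaves $\B(0,n-2\rho)$ using only points of $D$. Its final part joins a point of $\PP'\cap\B(0,n)$ to $w$ using no point of $D$. These two events are independent, so
\[
\mu[0\in V_\varnothing]\le\pi(n-2\rho_c)\,h(\varnothing,\B(0,n)).
\]
The left side is at least $1-|\B(0,2R)|/\chi\ge1/2$.
\end{proof}

In high dimensions, every set of large volume has large capacity.

\begin{lemma}\label{lem:highd}
If $d\ge d_0$, $U\subseteq\B(0,R)$ and $|U|\ge1$, then $\Psi_1(U)\ge c|U|^{5/6}-1$.
\end{lemma}

\begin{proof}
For $w\in\R^d$, let $N_w$ be the number of points of $\PP'\cap U$ that are connected to $w$. By the Mecke formula, $\int\E'N_w\,dw=\chi|U|$.

We use the tree-graph argument of \cite{AN}. A minimal tree joining $z$, $z'$ and $w$ is either a path with one of the three in the middle, or a tripod centered at a point of $\PP'$. By the continuum BK inequality \cite[Section 2]{HHLM}, the probability that the three are connected is at most
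\[
\tau(z-z')\bigl(\tau(z-w)+\tau(z'-w)\bigr)+\tau(z-w)\tau(z'-w)+\int\tau(z-u)\tau(z'-u)\tau(w-u)\,du .
\]
Its integral over $w$ is $2\chi\tau(z-z')+(1+\chi)(\tau*\tau)(z-z')$. Integrate over $z,z'\in U$, and use Plancherel's identity and (F4), to get
\[
\int\E'N_w^2\,dw\le C\chi\int(1+\|\zeta\|^{-4})\,|\hat{\mathbf 1}_U(\zeta)|^2\,d\zeta\le C\chi|U|^{1+4/d}.
\]
For the last step, use $|\hat{\mathbf 1}_U|\le|U|$ where $\|\zeta\|\le|U|^{-1/d}$, and Plancherel's identity elsewhere. By the Cauchy--Schwarz inequality, $\int\P'[N_w>0]\,dw\ge c\chi|U|^{1-4/d}$. The points with $\|w\|\le2R$ contribute at most $\chi$, and $1-4/d\ge5/6$.
\end{proof}

\subsection{Exploring the clusters}

Let $U_0$ and $F_1$ be disjoint subsets of $\B(0,R+1)$. Explore $\PP\setminus U_0$ in layers, by setting
\[
U_j=U_{j-1}\cup F_j,\qquad X_j=\PP\cap F_j,\qquad F_{j+1}=\B(X_j,\rho)\setminus U_j .
\]
As $r<r_d$, the sets $U_j$ stabilize at some $U_*$. We say that the exploration \emph{escapes} if $U_*\not\subseteq\B(0,R)$.

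\begin{lemma}\label{lem:explore}
Suppose that $h=h(U_0,F_1)\ge1$, and let $\delta\in(0,1]$. Then
\begin{align}
\P[\text{no escape, and }\Psi_\delta(U_*)<0.99h]&\le e^{-\delta h/50},\label{eq:keep}\\
\P[\text{escape, or }\Psi_\delta(U_*)\ge1.99h]&\ge1/3-e^{-\delta h/50},\label{eq:double}\\
\P[\text{no escape, and }|U_*|\le h^{3/2}]&\le h^{-1/2}.\label{eq:vol}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $U_1\subseteq\B(0,R)$. Give the points of $\PP$ independent uniform labels in $[0,1]$. Reveal layer $j$ during the time interval $[j-1,j]$, in order of the labels, and let $X_j(s)$ be the set of points of $X_j$ with label at most $s$. Stop before any layer with $U_j\not\subseteq\B(0,R)$. For $t=j-1+s$ with $s\in[0,1]$, define
\begin{gather*}
\Phi^\delta_t=\ind{X_j(s)\cap V_{U_j}=\varnothing}\exp\bigl(-\delta|U_{j-1}\cap V_{U_j}|-(1-s+\delta s)|F_j\cap V_{U_j}|\bigr),\\
Q^\delta_t=\int(1-\Phi^\delta_t)\,d\mu .
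\end{gather*}
We use this definition for $\delta=0$ as well.

The two values that this assigns to $Q^\delta_j$ agree. To see this, note that $w$ is not within $\rho$ of $X_j$. So $X_j\cap V_{U_j}=\varnothing$ if and only if $\CC_{U_j}\cap F_{j+1}=\varnothing$. Now apply \eqref{eq:markov} with $U=U_j$, $F=F_{j+1}$ and $f(V)=e^{-\delta|U_j\cap V|}$. This turns the value at the end of layer $j$ into the value at the start of layer $j+1$.

Clearly $Q^\delta_t\ge Q^0_t$, and $Q^0_0=h$ by \eqref{eq:h}. If there is no escape, then $F_j$ is eventually empty. The final value of $Q^\delta$ is then $\Psi_\delta(U_*)$, and that of $Q^0$ is $0$.

During layer $j$, put
\[
I^\delta_t(z)=\int\ind{z\in V_{U_j}}\,\Phi^\delta_{t-}\,d\mu .
\]
By \eqref{eq:one}, $0\le I^\delta_t(z)\le1$. Points of $F_j$ are revealed at rate $dz\,dt$, and a point at $z$ makes $Q^\delta$ jump by $I^\delta_t(z)$. Between jumps, differentiating the definition gives
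\[
\frac{d}{dt}Q^\delta_t=-(1-\delta)\int_{F_j}I^\delta_t(z)\,dz .
\]
This has two consequences. First, $Q^0$ is a martingale with jumps at most $1$, and layer $j$ adds at most $|F_j|$ to its predictable quadratic variation. Since the total is at most $|\B(0,R)|$, it is bounded in $L^2$. Second, $e^{-2\delta Q^\delta_t}$ is a bounded supermartingale. Indeed, writing $I=I^\delta_t(z)$, its drift is
\[
e^{-2\delta Q^\delta_t}\int_{F_j}\bigl(e^{-2\delta I}-1+2\delta(1-\delta)I\bigr)\,dz\le e^{-2\delta Q^\delta_t}\int_{F_j}2\delta^2(I^2-I)\,dz\le0 .
\]
So, after any stopping time, the conditional probability that $Q^\delta$ ends more than $h/100$ below its current value is at most $e^{-\delta h/50}$. At time $0$ this gives \eqref{eq:keep}.

Let $\sigma$ be the first time that $Q^0\ge2h$. The martingale stopped at $\sigma$ is at most $2h+1\le3h$. It ends at $0$ unless $\sigma<\infty$ or the exploration escapes. Hence one of these two events occurs with probability at least $1/3$. Since $Q^\delta_\sigma\ge2h$ on $\{\sigma<\infty\}$, the preceding bound at time $\sigma$ gives \eqref{eq:double}.

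Finally, stop $Q^0$ before any layer with $|U_j|>h^{3/2}$. Its final value has mean $h$ and variance at most $h^{3/2}$, and it equals $0$ on the event in \eqref{eq:vol}. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Restarting the exploration}

We next show that pushing out a random part of the boundary is almost as good as refilling the interior at a low intensity.

Let $U\subseteq\B(0,R)$ be a finite union of closed balls $D_0,D_1,\dots,D_m$. Let $D_i^+$ be $D_i$ with its radius increased by $\ep\in(0,1]$. Assume that $D_i^+$ has radius at most $\rho+1$ for $i\ge1$. Let $S$ be a random set of indices that contains $0$, and contains the other indices independently, each with probability at least $p>0$. Put $F=\bigcup_{i\in S}D_i^+\setminus U$.

\begin{lemma}\label{lem:restart}
There is $c_0\in(0,1)$ such that, with $\delta=c_0\ep^dp$,
\[
\P\bigl[h(U,F)<0.99\Psi_\delta(U)\bigr]\le C/\Psi_\delta(U).
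\]
\end{lemma}

\begin{proof}
Partition the shell $\B(U,\ep)\setminus U$ into deterministic Borel sets $G_i\subseteq D_i^+$. Put $G=\bigcup_{i\in S}G_i$ and $Z=h(U,G)$, so that $Z\le h(U,F)$. Expectations in this proof are over $S$.

Let $Z_i$ be the value of $Z$ when $i\ge1$ is removed from $S$. By \eqref{eq:h}, $0\le Z-Z_i\le|G_i|\le C$. The differences $Z-Z_i$ are the $\mu$-measures of disjoint subsets of $\{\CC_U\cap G\ne\varnothing\}$, so they sum to at most $Z$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\operatorname{Var}Z\le\sum_i\E(Z-Z_i)^2\le C\,\E Z .
\]
By Chebyshev's inequality, it is now enough to show that $\Psi_\delta(U)\le1.005\,\E Z$.

Let $\nu$ be the product of $\mu$ and the law of $S$. Let $J=\{i:\CC_U\cap G_i\ne\varnothing\}$, which does not depend on $S$, and let
\[
\mathcal N=\{S\cap J=\varnothing\}=\{\CC_U\cap G=\varnothing\}.
\]
Then $\nu[\mathcal N^c]=\E Z$. Since $1-e^{-x}\le\min\{1,x\}$,
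\begin{equation}\label{eq:split}
\Psi_\delta(U)\le\E Z+\delta\int_{\mathcal N}|U\cap V_U|\,d\nu .
\end{equation}

On $\mathcal N$ we have $0\notin J$, and we claim that
\begin{equation}\label{eq:geom}
|U\cap V_U|\le C\ep^{-d}\Bigl(\#J+\sum_{i\notin J}|G_i\cap V_U|\Bigr).
\end{equation}
The $\rho$-balls around the points of $\CC_U$ in the shell cover volume at most $C\#J$. Any other point $y\in\CC_U$ whose ball meets $U$ has distance in $(\ep,\rho]$ from $U$. Let $u\in U$ be nearest to $y$. Consider the open ball of radius $\ep/2$ centered on the segment from $u$ to $y$, at distance $\ep/2$ from $u$. It lies in the shell and in $\B(y,\rho)$.

Among these points $y$, choose a maximal family with mutual distances greater than $2\rho$, and let $k$ be its size. The $\rho$-balls of all these points cover volume at most $Ck$, while the shell meets $V_U$ in volume at least $c\ep^dk$. The latter volume is at most $C\#J+\sum_{i\notin J}|G_i\cap V_U|$. This proves \eqref{eq:geom}.

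We integrate the two terms in \eqref{eq:geom} separately. Fix $(w,\PP')$. For $i\in J$ we have $\P[S\cap J=\{i\}]\ge p\,\P[\mathcal N]$. Summing over $i$ gives $p\,\#J\,\P[\mathcal N]\le\P[\mathcal N^c]$, so
\[
\int_{\mathcal N}\#J\,d\nu\le\E Z/p .
\]
For $i\notin J$, the event $\{i\in S\}$ is independent of $\mathcal N$. Using this, then \eqref{eq:markov}, and then $xe^{-x}\le1-e^{-x}$ with \eqref{eq:h}, we obtain
\begin{align*}
\int_{\mathcal N}\sum_{i\notin J}|G_i\cap V_U|\,d\nu
&\le\frac1p\int_{\mathcal N}|G\cap V_U|\,d\nu\\
&=\frac1p\,\E\int|G\cap V_{U\cup G}|\,e^{-|G\cap V_{U\cup G}|}\,d\mu\le\frac{\E Z}{p}.
\end{align*}
Substituting into \eqref{eq:split} gives $\Psi_\delta(U)\le(1+Cc_0)\E Z$. Take $c_0$ small.
\end{proof}

\subsection{Iterating the construction}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Let $\ep_k=1/(k(k+1))$, so that $\sum_{j\ge k}\ep_j=1/k$. Call the frog at $x$ \emph{$k$-fast} if its path comes within $r$ of every point of $\B(x,\rho+1/k)$ by time $s_k$. Let $f_k$ be the probability of this event. Give each frog an independent label, equal to $k$ with probability $\ep_k$. A frog has \emph{type $k$} if it has label $k$ and is $k$-fast. Types are independent marks, each frog has at most one type, and type $k$ has probability $p_k=\ep_kf_k$.

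Put $\delta_k=c_0\ep_k^dp_k$. By Lemma \ref{lem:sausage}, with $K$ large in case (A),
\begin{equation}\label{eq:delta}
\delta_k\ge c\,1.02^{-k}\ \text{ in cases (A) and (B)},\qquad\delta_k\ge ce^{-Ck^2}\ \text{ in case (C)}.
\end{equation}

Let $H$ be large. Since there is no infinite cluster at $r_d$, we have $\pi(n)\to0$. Fix any $n$ so large that $2\pi(n-2\rho_c)\le H^{-2}$. Then take $R\ge n$, and take $r$ as above.

\emph{The rounds.} Start with $U^0=\varnothing$ and $F^1=\B(0,n)$. In round $k$, run the exploration from $(U^{k-1},F^k)$, and call its final set $U^k$. If it escapes, stop. By induction, $U^k$ is a connected union of balls: one centered at $0$, and one of radius at least $\rho$ centered at each frog of $\PP\cap U^k$. The ball at $0$ is declared \emph{growing} from the start.

For each frog in $U^k$ whose ball is not yet growing, reveal whether it has type $k$. If it does, its ball is growing from now on. Increase the radius of every growing ball by $\ep_k$, and let $F^{k+1}$ be the newly covered region.

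The ball at $0$ stays inside $\B(0,n+1)$, and the ball of a type $j$ frog at $x$ stays inside $\B(x,\rho+1/j)$. We claim that
\begin{equation}\label{eq:awake}
\PP\cap U^k\subseteq\xi^{(n)}_{t_{k-1}},\qquad\text{where }t_0=0.
\end{equation}
This is clear for $k=1$. A point of $\PP\cap F^{k+1}$ either lies in $\B(0,n+1)$, or lies within $\rho+1/j$ of a $j$-fast frog in $U^j$ for some $j\le k$. By induction it is awake by time $t_{j-1}+s_j\le t_k$. The other frogs found in round $k+1$ are in the clusters of such points, which proves \eqref{eq:awake}.

All that is known about a frog whose ball is not growing is that it does not have certain types smaller than $k$. So these frogs conditionally have type $k$ independently, each with probability at least $p_k$. Hence Lemma \ref{lem:restart} applies in round $k$ with $\delta=\delta_k$.

Let $h_k=h(U^{k-1},F^k)$, and set $h_k=\infty$ if an earlier round escaped. By Lemma \ref{lem:seed}, $h_1\ge H^2$. Write $\P_k$ and $\E_k$ for probability and expectation given the first $k-1$ rounds. We will show that
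\begin{equation}\label{eq:goal}
\P\bigl[h_{k+1}\ge1.05^k\text{ for all }k\ge1\bigr]\ge1-C/H .
\end{equation}

\emph{Cases (A) and (B).} When $1\le h_k<\infty$, the bounds \eqref{eq:keep} and \eqref{eq:double} and Lemma \ref{lem:restart} give
\begin{equation}\label{eq:round}
\P_k[h_{k+1}<0.98h_k]\le\frac{C}{\delta_kh_k},\qquad\P_k[h_{k+1}\ge1.9h_k]\ge\frac13-\frac C{\delta_kh_k}.
\end{equation}
Let $\mathcal H_k$ be the event that $h_{j+1}\ge0.98h_j$ and $h_{j+1}\ge1.05^jH$ for all $1\le j<k$. By \eqref{eq:delta}, on $\mathcal H_k$ the error term in \eqref{eq:round} is at most $(C/H)(1.02/1.05)^k$. This is below $1/12$ if $H$ is large. So, on $\mathcal H_k$,
\[
\E_k\bigl[h_{k+1}^{-1}\ind{h_{k+1}\ge0.98h_k}\bigr]\le\Bigl(\frac{1/4}{1.9}+\frac{3/4}{0.98}\Bigr)h_k^{-1}\le0.9\,h_k^{-1}.
\]
By induction, $\E[h_{k+1}^{-1};\,\mathcal H_k,\ h_{k+1}\ge0.98h_k]\le0.9^kH^{-2}$. Markov's inequality and \eqref{eq:round} now give
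\[
\P[\mathcal H_k\setminus\mathcal H_{k+1}]\le(C/H)(1.02/1.05)^k+(0.9\cdot1.05)^k/H .
\]
Summing over $k$ proves \eqref{eq:goal}.

\emph{Case (C).} Put $a_k=H^{2(6/5)^{k-1}}$, and suppose that $a_k\le h_k<\infty$. By \eqref{eq:vol}, except with probability $h_k^{-1/2}$, either round $k$ escapes or $|U^k|\ge h_k^{3/2}$. If it does not escape and $|U^k|\ge h_k^{3/2}$, Lemma \ref{lem:highd} gives
\[
\Psi_{\delta_k}(U^k)\ge\delta_k\bigl(ch_k^{5/4}-1\bigr)\ge2h_k^{6/5}.
\]
The last inequality holds for every $k$ once $H$ is large, by \eqref{eq:delta}, because $\log a_k$ grows geometrically. By Lemma \ref{lem:restart}, $\P_k[h_{k+1}<a_{k+1}]\le Ca_k^{-1/2}$. These bounds sum to at most $C/H$, and $a_{k+1}\ge1.05^k$. This proves \eqref{eq:goal}.

\emph{Conclusion.} Suppose that the event in \eqref{eq:goal} occurs. If there is no escape up to round $k$, then \eqref{eq:h} gives
\[
1.05^k\le|F^{k+1}|\le|\B(0,n+1)|+C\,\#(\PP\cap U^k).
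\]
If round $j\le k$ escapes, then $U^j$ is connected and leaves $\B(0,R)$, so it contains at least $(R-n-1)/(2\rho+2)$ frogs.

By \eqref{eq:awake}, there is therefore $k_0=k_0(n)$ with the following property. For any $k_1$, if $R$ is large enough, then with probability at least $1-C/H$ we have $\#\xi^{(n)}_{t_k}\ge1.04^k$ for all $k_0\le k\le k_1$. This event is increasing in $r$, so the same bound holds at $r=r_d$. Let $k_1\to\infty$. Since $H$ was arbitrary, the proposition follows.
\end{proof}

\appendix
\section{Covering a ball with a Brownian sausage}

Let $\mathcal W_s=\bigcup_{u\le s}\B(B^0_u,r)$.

\begin{lemma}\label{lem:sausage}
The following bounds hold uniformly in $r\in[r_d/2,r_d]$.
\begin{enumerate}[label=(\alph*)]
\item $\P[\B(0,\rho+1)\subseteq\mathcal W_s]\ge ce^{-C/s}$ for all $s>0$.
\item $\P[\B(0,r+a)\subseteq\mathcal W_{a^2}]\ge c$ for all $0<a\le1$.
\end{enumerate}
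\end{lemma}

\begin{proof}
For (a) we may assume $s\le1$, by monotonicity. Fix a smooth curve $\phi:[0,1]\to\R^d$ that starts at $0$ and passes within $r_d/4$ of every point of $\B(0,\rho_c+1)$. The ball is covered if $\|B^0_u-\phi(u/s)\|\le r_d/4$ for all $u\le s$. By the Cameron--Martin formula, symmetry and Jensen's inequality, this has probability at least
\[
\exp\Bigl(-\frac1{2s}\int_0^1\|\phi'(u)\|^2\,du\Bigr)\,\P\Bigl[\sup_{u\le1}\|B^0_u\|\le r_d/4\Bigr].
\]

For (b), let $\eta=\min\{1,r_d/2\}$. By the same argument and Brownian scaling, with probability at least $c$ the path up to time $a^2$ passes within $\eta a$ of every point of $\B(0,2a)$. Since $\eta a\le r$, the sausage then covers $\B(0,2a)$. If $2a<\|y\|\le r+a$, then $y$ is within $r-a$ of $2ay/\|y\|$, and hence within $r$ of the path.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira. Sharpness of the phase transition for continuum percolation in $\R^2$. \emph{Probab. Theory Related Fields} 172 (2018).

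\bibitem{AB} M.~Aizenman and D.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987).

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{AN} M.~Aizenman and C.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).

\bibitem{AMP} O.~Alves, F.~Machado and S.~Popov. The shape theorem for the frog model. \emph{Ann. Appl. Probab.} 12 (2002).

\bibitem{ASS} A.~Asselah, B.~Schapira and P.~Sousi. Capacity in high dimensional percolation. Preprint.

\bibitem{BDDHJ} E.~Beckman, E.~Dinan, R.~Durrett, R.~Huo and M.~Junge. Asymptotic behavior of the Brownian frog model. \emph{Electron. J. Probab.} 23 (2018). arXiv:1710.05811.

\bibitem{BCKS} C.~Borgs, J.~T.~Chayes, H.~Kesten and J.~Spencer. Uniform boundedness of critical crossing probabilities implies hyperscaling. \emph{Random Structures Algorithms} 15 (1999).

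\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Bramson} M.~Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem{CCD} J.~T.~Chayes, L.~Chayes and R.~Durrett. Critical behavior of the two-dimensional first passage time. \emph{J. Stat. Phys.} 45 (1986).

\bibitem{Chayes} L.~Chayes. On the critical behavior of the first passage time in $d\ge3$. \emph{Helv. Phys. Acta} 64 (1991).

\bibitem{DLW} M.~Damron, W.-K.~Lam and X.~Wang. Asymptotics for 2D critical first passage percolation. \emph{Ann. Probab.} 45 (2017).

\bibitem{GM} G.~Grimmett and J.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).

\bibitem{HHLM} M.~Heydenreich, R.~van der Hofstad, G.~Last and K.~Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.

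\bibitem{Junge} M.~Junge. Critical percolation and $A+B\to2A$ dynamics. \emph{J. Stat. Phys.} 181 (2020). arXiv:1906.00988.

\bibitem{Penrose} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PWZ} E.~Procaccia, H.~Wang and Y.~Zhang. Percolative MDLA: phase transition and critical behaviour. arXiv:2610.19622.

\bibitem{RS} A.~Ram\'irez and V.~Sidoravicius. Asymptotic behavior of a stochastic combustion growth process. \emph{J. Eur. Math. Soc.} 6 (2004).

\bibitem{Zhang} Y.~Zhang. Double behavior of critical first-passage percolation. In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.

\end{thebibliography}

\end{document}
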